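# The bang-bang theorem for embeddable stochastic matrices in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every transition matrix of a finite-state, time-inhomogeneous Markov chain is a finite product of Poisson matrices. For $n$ states, $C_n(1+\log(1/\det P))$ factors suffice. This answers the bang-bang problem studied by Johansen in 1973, which had been settled only for $n\le 3$. As a consequence, the time-inhomogeneous embedding problem is decidable in every dimension.

## 1. The problem and the result

A *generator* is a real $n\times n$ matrix with nonnegative off-diagonal entries and zero row sums. A stochastic matrix $P$ is *embeddable* if it is a product integral
$$P=\prod_0^1\bigl(I+Q(t)\,dt\bigr) \tag{1}$$
for an integrable generator-valued function $Q=(q_{ij})$. That is, $P=P(1)$, where $P'(t)=P(t)Q(t)$ and $P(0)=I$. By Goodman's theorem [7], this is equivalent to $P=P(0,1)$ for a continuous family of stochastic matrices with $P(s,s)=I$ and $P(r,s)P(s,t)=P(r,t)$.

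Write $E_{ij}$ for the matrix units. The *Poisson matrix* with edge $(i,j)$, $i\ne j$, and duration $u\ge0$ is
$$K_{ij}(u)=e^{u(E_{ij}-E_{ii})}=I+(1-e^{-u})(E_{ij}-E_{ii}).$$
Its determinant is $e^{-u}$. Finite products of Poisson matrices are embeddable. The *bang-bang problem* asks whether every embeddable matrix is such a product.

### Previous results

- In every dimension, Johansen proved that embeddable matrices are limits of finite products [8], and that matrices in the *interior* of the embeddable set are finite products [9].
- For $n=3$, Johansen and Ramsey [10] proved that every embeddable matrix is a finite product, and that six factors suffice if $\det P\ge\frac12$.
- Frydman characterized the $3\times3$ products of six factors [3] and found a matrix that needs seven [4]. In 2026, Robert [13] proved that seven always suffice for $n=3$.
- Frydman and Singer [5] treated birth-and-death chains by means of total positivity.

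For $n\ge4$, the boundary of the embeddable set remained unresolved. Baake and Sumner [2, Section 6] single out the nonsingular boundary points as the difficult case and report that no general characterization seems to be known.

### New results

**Theorem 1.** *For every $n\ge 2$ there are a computable integer $M_n$ and a computable rational $\tau_n>0$ such that every embeddable $n\times n$ matrix $P$ is a product of at most*
$$M_n\left\lceil \frac1{\tau_n}\log\frac1{\det P}\right\rceil$$
*Poisson matrices. If the off-diagonal rates in (1) vanish outside a set $\Gamma$ of edges, then all the factors can be chosen with edges in $\Gamma$.*

**Corollary 2.** *For every $n$ and every $d>0$, the embeddable $n\times n$ matrices with determinant at least $d$ form a compact semialgebraic set. There is an algorithm that decides whether a given rational square matrix, of any size, is embeddable.*

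The constants come from Ramsey's theorem and are very large. For $n=3$, Robert's bound is much better. I do not determine whether the dependence on $\det P$ can be removed for $n\ge4$.

### Method

The starting idea comes from Albrecher and Bladt [1]. They deform an absorbing Markov chain by multiplying its rates by a scalar function of time, and they suggest doing so for only some of the states. We do this at a single state $n$: rates out of $n$ are multiplied by a positive function of time, and rates into $n$ are divided by it. This deformation acts on the product integral through rank-one idempotents.

Suppose a product of small total duration has many factors involving state $n$, and that none of them can be removed. A penalty argument, in the style of McShane [12], then produces a positive definite Hessian for these time scalings (Section 4). We show that no such Hessian exists (Section 3). The obstruction is a discrete relative of Goh's second-order condition [6].

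The main difficulty is that the durations of the factors can have arbitrarily different orders of magnitude. Section 2 handles this by a lemma whose constants do not depend on those magnitudes.

## 2. A separation lemma

In this section and the next, intervals consist of integers.

**Lemma 3.** *Let $r\ge1$ and $h\ge3$, and put $q=4^r+1$ and $c=1/q!$. There is a computable $N=N(r,h)$ with the following property. Let $\xi_0,\dots,\xi_N$ be linearly independent vectors in a Euclidean space such that*
$$\operatorname{rank}\bigl(\langle\xi_s,\xi_t\rangle\bigr)_{s<p\le t}\le r\qquad\text{for every }p. \tag{2}$$
*Then there are integers $0\le p_0<\dots<p_h\le N$ and linearly independent vectors $\zeta_s$, $s\in J:=[p_0,p_h)$, such that:*

*(i) The matrix $\bigl(\langle\xi_s,\xi_t\rangle-\langle\zeta_s,\zeta_t\rangle\bigr)_{s,t\in J}$ has rank at most $2r$.*

*(ii) If $1\le i\le h-2$, $v\in\operatorname{span}\{\zeta_s:s<p_i\}$ and $w\in\operatorname{span}\{\zeta_s:s\ge p_{i+1}\}$, then*
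$$|v+w|\ge c\max(|v|,|w|).$$

*Proof.* For $0\le a\le b\le N$, let $D(a,b)>0$ be the Gram determinant of the vectors $\xi_s$ with $s\notin[a,b)$.

**Step 1. For each $p$, the matrix $(D(a,b))_{a\le p\le b}$ has rank at most $4^r$.**

By (2), we can write $\langle\xi_s,\xi_t\rangle=x_s\cdot y_t$ for $s<p\le t$, with $x_s,y_t\in\mathbb R^r$. Let $X_a$ have rows $x_s$, $s<a$, and let $Y_b$ have rows $y_t$, $t\ge b$. Let $G_a$ and $H_b$ be the Gram matrices of $(\xi_s)_{s<a}$ and $(\xi_t)_{t\ge b}$. The Schur complement formula gives
$$D(a,b)=\det G_a\,\det H_b\,\det(I_r-U_aV_b),$$
where $U_a=X_a^{\mathsf T}G_a^{-1}X_a$ and $V_b=Y_b^{\mathsf T}H_b^{-1}Y_b$. Empty determinants equal $1$.

Expanding in principal minors and applying Cauchy–Binet,
$$\det(I_r-U_aV_b)=\sum_{|S|=|T|}(-1)^{|S|}\det U_a[S,T]\,\det V_b[T,S],$$
where $S,T\subseteq\{1,\dots,r\}$. Hence $D(a,b)$ is a sum of at most $4^r$ products of a function of $a$ and a function of $b$.

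**Step 2. Choice of the points $p_i$.**

Call a quadruple $a<a'<b<b'$ *good* if
$$\kappa:=\frac{D(a',b)\,D(a,b')}{D(a,b)\,D(a',b')}\ge c,$$
and *bad* otherwise.

We claim that no set $a_1<\dots<a_q<b_1<\dots<b_q$ has only bad quadruples. Suppose one does, and consider the positive terms $\prod_iD(a_i,b_{\pi(i)})$, indexed by permutations $\pi$. Swapping an inverted pair of values of $\pi$ lowers the number of inversions and multiplies the term by more than $q!$. So every term with $\pi\ne\mathrm{id}$ is less than $1/q!$ times the identity term. It follows that $\det(D(a_i,b_j))>0$, which contradicts Step 1 because $q>4^r$. (This is a crude form of a known criterion for total positivity; see [11].)

By Ramsey's theorem, there is a computable $N$ such that every two-colouring of the four-element subsets of $\{0,\dots,N\}$ has a monochromatic set of size $\max(2q,h+1)$. By the claim, such a set has only good quadruples. Choose $p_0<\dots<p_h$ in it.

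**Step 3. The vectors $\zeta_s$.**

Let $O=\operatorname{span}\{\xi_t:t\notin J\}$. For $s\in J$, let $\zeta_s$ be the orthogonal projection of $\xi_s$ onto $O^\perp$. These vectors are linearly independent.

The matrix in (i) is the Gram matrix of the projections of the $\xi_s$ onto $O$. Its rank equals that of $(\langle\xi_s,\xi_t\rangle)_{s\in J,\,t\notin J}$. This is at most $2r$, by (2) at $p_0$ and at $p_h$.

For (ii), take $(a,a',b,b')=(p_0,p_i,p_{i+1},p_h)$. The Gram determinants of $(\zeta_s)_{a\le s<a'}$, of $(\zeta_s)_{b\le s<b'}$, and of the two families together are, respectively,
$$\frac{D(a',b')}{D(a,b')},\qquad \frac{D(a,b)}{D(a,b')},\qquad \frac{D(a',b)}{D(a,b')}.$$
Thus $\kappa$ is the third of these divided by the product of the first two. This ratio does not depend on the bases chosen in the two spans. With orthonormal bases it equals $\prod_j(1-\sigma_j^2)$, where $1\ge\sigma_1\ge\sigma_2\ge\cdots\ge 0$ are the singular values of the matrix of inner products between the two bases. Hence $1-\sigma_1^2\ge\kappa\ge c$, and
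$$|v+w|^2\ge|v|^2+|w|^2-2\sigma_1|v||w|\ge(1-\sigma_1^2)\max(|v|,|w|)^2.$$
Since $c\ge c^2$, this proves (ii). ∎

## 3. An obstruction to positive definiteness

Fix $n\ge2$. Put
$$r=n^2,\qquad m=3n^4+1,\qquad h=8m.$$
Take $c$ and $N$ from Lemma 3, and put
$$\varepsilon=\frac{c^3}{50m^2N}.$$
These constants depend only on $n$. Let $\delta_0,\dots,\delta_N$ be the standard basis of $\mathbb R^{N+1}$.

**Proposition 4.** *Let $f_0,\dots,f_N$ be column vectors and $g_0,\dots,g_N$ row vectors in $\mathbb R^n$, and put $Y_s=f_sg_s$. Let $\lambda$ be a linear functional and $\beta$ a symmetric bilinear form on the space of $n\times n$ matrices. Define a symmetric bilinear form $B$ on $\mathbb R^{N+1}$ by*
$$B(\delta_s,\delta_t)=\lambda(Y_sY_t)\qquad(s\le t).$$
*Assume that:*

*(a) $g_sf_s=1$ and $|g_sf_t-1|\le\varepsilon$ for all $s,t$.*

*(b) Each $k\in\{1,\dots,N\}$ is labelled either an exit, in which case $f_k=f_{k-1}$, or an entrance, in which case $g_k=g_{k-1}$.*

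*(c) $B(\delta_k-\delta_{k-1},\delta_k-\delta_{k-1})\le0$ for $1\le k\le N$.*

*Then the matrix $G_{st}=B(\delta_s,\delta_t)+\beta(Y_s,Y_t)$ is not positive definite.*

*Proof.* Suppose it is. Then $G$ is the Gram matrix of linearly independent vectors $\xi_0,\dots,\xi_N$. For $s<t$, the entry $G_{st}$ is a fixed bilinear function of $(Y_s,Y_t)$. Hence (2) holds with $r=n^2$.

Take $p_i$, $J$ and $\zeta_s$ from Lemma 3. For $z=\sum_{s\in J}z_s\delta_s$, write $\zeta(z)=\sum z_s\zeta_s$ and $Y(z)=\sum z_sY_s$. The matrix $(\beta(Y_s,Y_t))$ has rank at most $n^2$. Together with Lemma 3(i), this gives
$$\langle\zeta(z),\zeta(z')\rangle=B(z,z')+R(z,z'), \tag{3}$$
where $R$ is a symmetric bilinear form of rank at most $3n^2$.

**Step 1. Selecting well-separated increments.**

Put $\rho_k=\zeta_k-\zeta_{k-1}$, which is nonzero. For each $j=0,\dots,2m-1$, let $s=p_{4j}$ and $t=p_{4j+2}$, and choose $k\in(s,t]$ with $|\rho_k|$ maximal. Lemma 3(ii) with $i=4j+1$ gives
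$$c|\zeta_s|\le|\zeta_t-\zeta_s|\le N|\rho_k|.$$
Both $\zeta_{k-1}$ and $\zeta_k$ are within $N|\rho_k|$ of $\zeta_s$. Therefore
$$|\zeta_{k-1}|,\ |\zeta_k|\le\frac{2N}{c}\,|\rho_k|. \tag{4}$$
Among the $2m$ chosen indices, keep a set $S$ of $m$ indices with the same label.

Let $v=\sum_{k\in S}x_k\rho_k/|\rho_k|$, with real coefficients $x_k$. By Lemma 3(ii), applied at the gaps $i=4j+3$, every initial partial sum of this expression has norm at most $|v|/c$. So $|x_k|\le2|v|/c$ for each $k$. In the order of symmetric matrices, it follows that
$$\left(\frac{\langle\rho_k,\rho_l\rangle}{|\rho_k||\rho_l|}\right)_{k,l\in S}\succeq\frac{c^2}{4m}\,I. \tag{5}$$

**Step 2. A positive definite matrix $Z$.**

For $k,l\in S$ define
$$z_{kl}=\begin{cases}(g_{k-1}f_l)\,\delta_k-(g_kf_l)\,\delta_{k-1}&\text{if $S$ consists of exits},\\[2pt] (g_lf_{k-1})\,\delta_k-(g_lf_k)\,\delta_{k-1}&\text{if $S$ consists of entrances}.\end{cases}$$
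By (a) and (b), $z_{kk}=\delta_k-\delta_{k-1}$. Define a symmetric $m\times m$ matrix by
$$Z_{kl}=\langle\zeta(z_{kl}),\zeta(z_{lk})\rangle .$$

By (a) and (4),
$$|\zeta(z_{kl})-\rho_k|\le\theta|\rho_k|,\qquad\text{where }\ \theta=\frac{4N\varepsilon}{c}=\frac{2c^2}{25m^2}<1.$$
So the matrix $\bigl(Z_{kl}/(|\rho_k||\rho_l|)\bigr)$ differs from the matrix in (5) by at most $2\theta+\theta^2\le 3\theta$ in each entry. The difference has operator norm at most
$$3m\theta=\frac{6c^2}{25m}<\frac{c^2}{4m}.$$
Hence $Z$ is positive definite.

**Step 3. The contradiction.**

Let $k<l$ be in $S$. The support of $z_{kl}$ precedes that of $z_{lk}$, so
$$B(z_{kl},z_{lk})=\lambda\bigl(Y(z_{kl})\,Y(z_{lk})\bigr).$$
We claim that the matrix product on the right is zero.

For exits, every column of $Y(z_{lk})$ is a multiple of $f_l$, and
$$Y(z_{kl})f_l=f_k\bigl[(g_{k-1}f_l)(g_kf_l)-(g_kf_l)(g_{k-1}f_l)\bigr]=0.$$
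For entrances, every row of $Y(z_{kl})$ is a multiple of $g_k$, and
$$g_kY(z_{lk})=\bigl[(g_kf_{l-1})(g_kf_l)-(g_kf_l)(g_kf_{l-1})\bigr]g_l=0.$$
So the matrix $(B(z_{kl},z_{lk}))_{k,l\in S}$ is diagonal. By (c), it is negative semidefinite.

Next, $z_{kl}$ depends linearly on $f_l$ for exits, and on $g_l$ for entrances. Thus
$$z_{kl}=\sum_{a=1}^n\alpha_{la}w_{ka},$$
where the scalars $\alpha_{la}$ do not depend on $k$ and the vectors $w_{ka}$ do not depend on $l$. Consequently,
$$R(z_{kl},z_{lk})=\sum_{a,b=1}^n\alpha_{kb}\,R(w_{ka},w_{lb})\,\alpha_{la}.$$
As a matrix in $(k,l)$, each of the $n^2$ summands has rank at most $3n^2$. The sum therefore has rank at most $3n^4<m$, so it has a null vector $x\ne0$. By (3), $x^{\mathsf T}Zx\le0$. This contradicts Step 2. ∎

## 4. Removing factors by time scaling at one state

We first record a standard normalization. It is a Doob transform; compare the homogeneous formulation in [13].

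**Lemma 5.** *Suppose a stochastic matrix $P$ equals $W_1\cdots W_\ell$, where each $W_\nu$ is a positive diagonal matrix plus a nonnegative multiple of $E_{i_\nu j_\nu}$, with $i_\nu\ne j_\nu$. Then $P=\prod_\nu K_{i_\nu j_\nu}(u_\nu)$, with $u_\nu=0$ whenever $W_\nu$ is diagonal.*

*Proof.* Put $v_\ell=\mathbf 1$ and $v_{\nu-1}=W_\nu v_\nu$. These vectors are positive, and $v_0=P\mathbf 1=\mathbf 1$. The matrix $\operatorname{diag}(v_{\nu-1})^{-1}W_\nu\operatorname{diag}(v_\nu)$ is stochastic and has the same zero pattern as $W_\nu$. So it is a Poisson matrix of the required form. The product of these matrices telescopes to $P$. ∎

Call a factor *marked* if its edge has $n$ as an endpoint and its duration is positive. Keep $N$ and $\varepsilon$ from Section 3, and put $\tau=\varepsilon/10<1/10$.

**Proposition 6.** *Let $P$ be a finite product of $n\times n$ Poisson matrices of total duration at most $\tau$. Then the durations can be changed, keeping the sequence of edges and the product $P$, so that fewer than $N$ factors are marked.*

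*Proof.* Among all choices of durations that give $P$, take one with the least number $L$ of marked factors, and delete the factors of duration zero. The total duration is $-\log\det P\le\tau$. Suppose that $L\ge N$.

Number the marked factors $1,\dots,L$ from left to right. Call $k$ an *exit*, and put $\sigma_k=1$, if the $k$th marked factor has edge $(n,j)$. Call $k$ an *entrance*, and put $\sigma_k=-1$, if it has edge $(i,n)$.

**Step 1. A compact fibre.**

For $x\in[0,\infty)^L$, replace the nonzero off-diagonal entry of the $k$th marked factor by $x_k$, for each $k$. Leave all other entries unchanged, including the diagonal ones. Let $\Phi(x)$ be the resulting product. Then $\det\Phi(x)=\det P$ for all $x$.

The set $F=\{x:\Phi(x)=P\}$ is nonempty and closed. By Lemma 5 and the minimality of $L$, it lies in $(0,\infty)^L$.

Let $x\in F$, and let $W$ be a product of consecutive factors of $\Phi(x)$. A factor that came from duration $u$ is entrywise at least $e^{-u}I$. Hence, entrywise,
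$$e^{-\tau}I\le W\le e^{\tau}P.$$
Taking $W$ to be a single factor shows that $F$ is bounded, hence compact. In the maximum row sum norm we also get
$$\|W-I\|_\infty\le(e^\tau-e^{-\tau})+(1-e^{-\tau})<4\tau.$$
By continuity, $F$ has a compact neighbourhood $U\subset(0,\infty)^L$ on which every product $W$ of consecutive factors satisfies
$$\|W-I\|_\infty\le4\tau,\qquad\text{and hence}\qquad\|W^{-1}-I\|_\infty\le8\tau. \tag{6}$$

**Step 2. A penalized minimum.**

Put $\Delta(y)=e^{yE_{nn}}$ and $\psi(x,y)=-y^2-\sum_k1/x_k$. For $\Lambda>0$, consider on $U\times[-1,1]$ the function
$$H(x,y)=\frac\Lambda2\,\|\Phi(x)\Delta(y)-P\|^2+\psi(x,y).$$
Here the norm, and the inner product below, are the Frobenius ones.

Taking determinants shows that the first term vanishes exactly on $F\times\{0\}$. This set lies in the interior of $U\times[-1,1]$. On the compact boundary of $U\times[-1,1]$, the quantity $\|\Phi(x)\Delta(y)-P\|$ is therefore bounded away from zero. Since $\psi$ is bounded, for large $\Lambda$ the function $H$ attains its minimum at an interior point. Fix such a $\Lambda$ and such a point $(x,y)$.

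**Step 3. The time scaling.**

For $\eta=(\eta_0,\dots,\eta_L)$, modify the product $\Phi(x)\Delta(y)$ as follows. Insert $\Delta(\eta_0)$ at the front, and insert $\Delta(\eta_s)$ immediately after the $s$th marked factor. Call the result $\Psi(\eta)$. We compute it in two ways.

First move the inserted matrices to the right. The map $W\mapsto\Delta(\theta)W\Delta(-\theta)$ fixes every unmarked factor. In the $k$th marked factor it multiplies $x_k$ by $e^{\sigma_k\theta}$. Therefore $\Psi(\eta)=\Phi(x(\eta))\,\Delta(y(\eta))$, where
$$x_k(\eta)=x_k\,e^{\sigma_k(\eta_0+\dots+\eta_{k-1})},\qquad y(\eta)=y+\eta_0+\dots+\eta_L. \tag{7}$$
The map $\eta\mapsto(\log x_1(\eta),\dots,\log x_L(\eta),y(\eta))$ is an affine isomorphism. So $\psi$, as a function of $\eta$, has negative definite Hessian. Since $H$ has a local minimum at $\eta=0$, the function
$$\varphi(\eta)=\frac\Lambda2\|\Psi(\eta)-P\|^2$$
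has **positive definite** Hessian at $0$.

Now move the inserted matrices to the left. Let $A_0=I$, and let $A_s$ be the product of the factors of $\Phi(x)$ up to and including the $s$th marked one. With the idempotents $Y_s=A_sE_{nn}A_s^{-1}$,
$$\Psi(\eta)=e^{\eta_0Y_0}\cdots e^{\eta_LY_L}\,\Psi(0).$$
Define
$$\lambda(X)=\Lambda\langle\Psi(0)-P,\;X\Psi(0)\rangle,\qquad \beta(X,X')=\Lambda\langle X\Psi(0),\;X'\Psi(0)\rangle.$$
Differentiating, we obtain
$$\partial_s\varphi(0)=\lambda(Y_s),\qquad \partial_s\partial_t\varphi(0)=\lambda(Y_sY_t)+\beta(Y_s,Y_t)\quad(s\le t). \tag{8}$$

**Step 4. The hypotheses of Proposition 4.**

Let $d_s\in[e^{-\tau},1]$ be the product of the $(n,n)$ entries of the factors in $A_s$, with $d_0=1$. Let $e_n$ be the last standard basis vector of $\mathbb R^n$, and put
$$f_s=d_s^{-1}A_se_n,\qquad g_s=d_s\,e_n^{\mathsf T}A_s^{-1}.$$
Then $Y_s=f_sg_s$ and $g_sf_s=1$.

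*Hypothesis (a).* We have $g_sf_t=(d_s/d_t)(A_s^{-1}A_t)_{nn}$. The matrix $A_s^{-1}A_t$ is a product of consecutive factors or the inverse of one. By (6),
$$e^{-\tau}(1-8\tau)\le g_sf_t\le e^\tau(1+8\tau).$$
Since $\tau<1/10$, this gives $|g_sf_t-1|\le10\tau=\varepsilon$.

*Hypothesis (b).* An unmarked factor has $n$th column $e_n$ and $n$th row $e_n^{\mathsf T}$. If $k$ is an exit, the $k$th marked factor has $n$th column $(d_k/d_{k-1})e_n$, so $f_k=f_{k-1}$. If $k$ is an entrance, that factor has $n$th row $e_n^{\mathsf T}$ and $d_k=d_{k-1}$, so $g_k=g_{k-1}$.

*Hypothesis (c).* By (7), moving $\eta$ in the direction $\sigma_k(\delta_{k-1}-\delta_k)$ increases $\log x_k$ at unit speed and fixes the other coordinates. The derivative of $H$ in this direction vanishes, so
$$\sigma_k\,\lambda(Y_{k-1}-Y_k)+1/x_k=0.$$
By (b), the product $Y_{k-1}Y_k$ equals $Y_k$ for an exit and $Y_{k-1}$ for an entrance. In both cases,
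$$B(\delta_k-\delta_{k-1},\delta_k-\delta_{k-1})=\lambda(Y_{k-1}+Y_k-2Y_{k-1}Y_k)=\sigma_k\lambda(Y_{k-1}-Y_k)=-\frac1{x_k}<0.$$

Proposition 4 now shows that the principal submatrix of the Hessian (8) with indices $0,\dots,N$ is not positive definite. This contradicts Step 3. Hence $L<N$. ∎

## 5. Proofs of the main results

Write $N_n$ and $\varepsilon_n$ for the constants of Section 3. Define $M_1=0$ and $\tau_1=1$, and for $n\ge2$ put
$$M_n=N_n(M_{n-1}+1),\qquad \tau_n=\min(\tau_{n-1},\varepsilon_n/10).$$

**Proposition 7.** *In any finite product of $n\times n$ Poisson matrices of total duration at most $\tau_n$, the durations can be changed, without changing the product, so that at most $M_n$ of them are positive.*

*Proof.* We use induction on $n$. For $n=1$ there are no edges.

For $n\ge2$, apply Proposition 6. The total duration is unchanged, because the determinant fixes it. Fewer than $N_n$ marked factors remain, and they divide the other nontrivial factors into at most $N_n$ runs. Each run is a product of Poisson matrices on the states $1,\dots,n-1$, of total duration at most $\tau_{n-1}$. By induction, each run can be reduced to at most $M_{n-1}$ nontrivial factors. ∎

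*Proof of Theorem 1.* Let $P$ be given by (1), with rates supported on $\Gamma$. By Liouville's formula,
$$T:=\log\frac1{\det P}=\int_0^1\sum_{i\ne j}q_{ij}(t)\,dt.$$
If $T=0$, then $P=I$ is the empty product. Otherwise, cut $[0,1]$ into $\lceil T/\tau_n\rceil$ intervals, each contributing at most $\tau_n$ to this integral. It then suffices to show that $M_n$ factors are enough when $T\le\tau_n$.

We use the usual chattering approximation [8]. Cut $[0,1]$ into $\ell$ intervals, each contributing $T/\ell$. On one such interval put $u_{ij}=\int q_{ij}$, and compare the product integral of $Q$ with $\prod_{(i,j)\in\Gamma}K_{ij}(u_{ij})$, taken in any fixed order. By the Peano–Baker series, both matrices lie within
$$e^{2T/\ell}-1-2T/\ell=O(\ell^{-2})$$
of $I+\int Q$ in the norm $\|\cdot\|_\infty$. Stochastic matrices have norm $1$, so the errors over the $\ell$ intervals add up to $O(1/\ell)$. Thus $P$ is a limit of finite products of Poisson matrices with edges in $\Gamma$ and total duration $T$.

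By Proposition 7, each approximating product is a product of at most $M_n$ Poisson matrices with edges in $\Gamma$ and durations in $[0,\tau_n]$. The set of all such products is a finite union of continuous images of cubes. It is therefore compact, and so it contains $P$. ∎

*Proof of Corollary 2.* Given $d>0$, choose an integer $k\ge1$ with $2^{-k}\le d$, and put $\ell=M_n\lceil k/\tau_n\rceil$. By Theorem 1, a matrix $P$ with $\det P\ge d$ is embeddable if and only if
$$P=\prod_{\nu=1}^{\ell}\bigl(I+a_\nu(E_{i_\nu j_\nu}-E_{i_\nu i_\nu})\bigr)\quad\text{for some }a\in[0,1]^\ell \tag{9}$$
for one of finitely many sequences of edges. The value $a_\nu=1$ cannot occur, because $\det P>0$.

By the Tarski–Seidenberg theorem [14], polynomial images of semialgebraic sets are semialgebraic, and first-order sentences about the real field are decidable. So (9), together with $\det P\ge d$, defines a compact semialgebraic set.

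To decide embeddability of a rational matrix $P$, reject it if $\det P\le0$. Otherwise take $d=\det P$, compute $\ell$, and decide (9). ∎

**Remark.** The analogue of Theorem 1 fails for general polyhedral cones of generators, so it matters that the rates can be varied separately.

On three states, let $X_1$ have unit rates on $1\leftrightarrow2$, and let $X_2$ have unit rates on $2\leftrightarrow3$. For a vector $v$ with positive gaps $a=v_1-v_2$ and $b=v_2-v_3$, put $V=ab(a+b)^4$. Along $v'=X_1v$ we have $a'=-2a$ and $b'=a$, so
$$(\log V)'=-3+\frac{(a-b)^2}{b(a+b)}.$$
Along $v'=X_2v$ the same formula holds with $a$ and $b$ interchanged. The ratio $a/b$ is strictly monotone along either flow. Hence any finite product of matrices $e^{uX_1}$ and $e^{uX_2}$, $u\ge0$, of total duration $2$ multiplies $V$ by strictly more than $e^{-6}$.

A representation of $e^{X_1+X_2}$ as such a product would have total duration $2$, by determinants. But $e^{X_1+X_2}$ sends $v=(1,0,-1)^{\mathsf T}$ to $e^{-1}v$, which multiplies $V$ by exactly $e^{-6}$. So no such representation exists.
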